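\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ot}{\otimes}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}\nopagebreak}
\newcommand{\head}[1]{\par\medskip{\sc #1}\ }
\newenvironment{stat}[1]{\head{#1}\itshape}{\par\smallskip}
\newenvironment{pf}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\bf EXACT ALGEBRAIC REDUCTION OF FREENESS\\ TO TENSOR INDEPENDENCE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\A_i$, $i\in I$, be arbitrary unital *-algebras with pairs of states
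$(\phi_i,\psi_i)$. We construct extensions $(\widetilde\A_i,\widetilde\phi_i)$
and a unital *-homomorphism $j$ from $*_i\A_i$ to the algebraic tensor product
$\bigotimes_i\widetilde\A_i$ such that $(\bigotimes_i\widetilde\phi_i)\circ j$
is the conditionally free product state, on words of every length. The image of
an element of $\A_i$ is a sum of two simple tensors, and two is optimal. A second
construction gives a reduction of conditionally free, and in particular free,
independence to tensor independence by a cotensor functor. This answers a question
of Franz. We prove that no such reduction is symmetric. As applications,
conditionally free convolution on any dual semigroup embeds in the convolution of
states on an ordinary *-bialgebra, and additive convolution is implemented by a
cocommutative Hopf *-algebra.
\end{abstract}

\sect{1. Introduction}

Our purpose is to obtain free and conditionally free products of states from
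algebraic tensor products of states, with no limit and no completion, and to do so
compatibly with the associativity of both products.

The starting point is Lenczewski's hierarchy of freeness [Len1]. Each algebra is
extended by a separating variable, $m$ tensor copies of each extension are taken,
and a generator is mapped to a sum of $m$ terms. The resulting state coincides with
the conditionally free product of [B-L-S] on products of at most $2m$ words
[Len1, Theorems 4.1 and 4.5]. The algebras there are free or augmented, and the
associated *-bialgebras give the additive convolution as $m\to\infty$. With those
extensions a limit cannot be avoided. For finite dimensional algebras their GNS
spaces are finite dimensional, whereas a sum of two free centered symmetries has
the arcsine law.

Exact representations were later obtained from infinite series of simple tensors,
first on the GNS space [F-L-S] and then in [Len2]. The latter paper replaces the
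algebraic tensor product by a ``monotone closure'', and *-bialgebras by monotone
closed quantum semigroups. In another direction, Franz [Fr1, Fr2] defined a
{\it reduction} of one independence to another as a cotensor functor with a natural
inclusion, and reduced Boolean, monotone and anti-monotone independence to tensor
independence. The existence of such a reduction for freeness, the remaining one of
the universal independences, is recorded as open in the Introduction of [Fr3]. We
know of no later solution. The Lachs functor (see [M-S, Section 6]) is a cotensor
functor available for freeness, but its values are commutative algebras, so it
comes with no such inclusion.

We obtain three main results. First, one tensor factor for each algebra and two
simple tensors for each variable suffice to reproduce {\it all} conditionally free
moments, for arbitrary unital *-algebras. For two algebras the formula is
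$$
j(a)=(pap+qaq)\ot 1+(paq+qap)\ot g ,\qquad a\in\A_1,
$$
where $p=1-q$ is a projection and $g$ is a symmetry. Second, a reduction in the sense
of Franz exists. This asks for more, since the extension of a free product must
itself be mapped, coassociatively and preserving the state, to the tensor product of
the extensions. Third, although the free and tensor products are both symmetric, no
reduction respects the symmetry.

Several ingredients are borrowed. The plan of extending the algebras and using
non-canonical embeddings is that of [Len1]. Our spaces of words are variants of the
free product spaces of [Av, Voi1, B-L-S]. Tensoring with group unitaries to obtain
freeness is familiar for unitary variables, see [C-G]. The universal algebras below
are of the type of quantum families of maps [So], and they are composed like matrix
product operators. The passage from cotensor functors to bialgebras follows
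[Fr2, Fr3].

Section 2 contains the definitions and both constructions. Section 3 is devoted to
intertwining lemmas, from which the main theorems are derived in Section 4. In
Section 5 we turn to *-bialgebras and convolutions.

\sect{2. Preliminaries}

Algebras are unital complex *-algebras. Homomorphisms are *-homomorphisms, unital
unless stated otherwise. Units are identified in free products. Tensor products and
direct sums are algebraic, and inner product spaces are not completed. We write
$\End(K)$ for the algebra of adjointable operators on $K$.

A {\it two-state space} is an algebra with two states, $(\A,\phi,\psi)$. Morphisms are
homomorphisms preserving both states. The conditionally free product of
$(\A_i,\phi_i,\psi_i)$ is $(*_i\A_i,\phi,\psi)$, where $\phi,\psi$ are determined by
$$
\phi(a_1\cdots a_n)=\phi_{i_1}(a_1)\cdots\phi_{i_n}(a_n),\qquad \psi(a_1\cdots a_n)=0
$$
for $a_k\in\ker\psi_{i_k}$ and $i_1\ne i_2\ne\dots\ne i_n$. It is associative, with
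unit $\C$ [B-L-S]. The case $\psi_i=\phi_i$ is the free product. The next definition
is that of [Fr1], specialized to our situation.

\begin{stat}{Definition 2.0.}
A reduction to tensor independence consists of a functor $F$ from two-state spaces
to algebras with one state, and natural state-preserving homomorphisms
$$
\delta_{\A,\B}:F(\A*\B)\to F(\A)\ot F(\B),\quad \epsilon:F(\C)\to\C,\quad
J_\A:(\A,\phi)\to F(\A),
$$
where tensor products carry product states, such that
\begin{gather*}
(\delta_{\A,\B}\ot\id)\,\delta_{\A*\B,\mathcal C}
=(\id\ot\delta_{\B,\mathcal C})\,\delta_{\A,\B*\mathcal C},\tag{2.1}\\
(\epsilon\ot\id)\,\delta_{\C,\A}=\id=(\id\ot\epsilon)\,\delta_{\A,\C}.\tag{2.2}
\end{gather*}
For a reduction of freeness only spaces with $\psi=\phi$ are considered. A reduction
is symmetric if $\delta_{\B,\A}\circ F({\rm flip})={\rm flip}\circ\delta_{\A,\B}$.
\end{stat}

We write $\delta_n:F(\A_1*\dots*\A_n)\to F(\A_1)\ot\dots\ot F(\A_n)$ for the iterates.

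\medskip\noindent{\it Spaces of words.}
A {\it realization} of $(\A,\phi,\psi)$ is a pair of representations on inner product
spaces $\C\xi\oplus E$ and $\C\eta\oplus N$ (orthogonal sums), in which the unit
vectors $\xi$ and $\eta$ give $\phi$ and $\psi$. The GNS construction provides one.
Vectors of $N$ are called {\it ordinary $\A$-letters} and vectors of $E$ {\it root
$\A$-letters}.

We form words from the letters of one or several algebras and from auxiliary symbols.
Two letters of the same algebra are never adjacent, nor are two equal symbols. A root
letter may occur only in the last position. The {\it pattern} of a word lists the
symbols and the letter spaces in its successive positions. Words of a given pattern
span the tensor product of these letter spaces, a symbol contributing a factor $\C$.
Different patterns are orthogonal. The empty word $\Omega$ is a unit vector.

The {\it standard action} of $\A$ on words is defined as follows. If $s$ is a nonempty
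word not beginning with an $\A$-letter, then $\A$ acts on $\C s\oplus Ns$ as it does on
$\C\eta\oplus N$. On $\C\Omega\oplus E$ it acts as on $\C\xi\oplus E$.

Given realizations of the $\A_i$, let $H$ be spanned by $\Omega$ and the finite words
in their letters which end with a root letter. The standard actions define a
representation of $*_i\A_i$ on $H$, whose vector state at $\Omega$ is the conditionally
free state $\phi$. Indeed, for $a_1,\dots,a_n$ as above write
$a_n\Omega=\phi_{i_n}(a_n)\Omega+e$. Then $a_1\cdots a_{n-1}e$ is a word of length $n$,
and induction applies. Using the second representations throughout gives $\psi$.

Thus $\A*\B$ has a realization whose ordinary letters are the nonempty finite words in
ordinary letters of $\A$ and $\B$, and whose root letters are the words ending with a
root letter. We use this realization for $\A*\B$. Erasing brackets turns a word in
symbols and $(\A*\B)$-letters into a word in symbols, $\A$-letters and $\B$-letters. The
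standard action of $\A*\B$ then restricts to those of $\A$ and $\B$.

\medskip\noindent{\it The first construction.}
Let $G$ be a group with elements $g_i$, $i\in I$, such that
\begin{equation}
\text{products } g_{i_1}\cdots g_{i_n}\ (n\ge0,\ i_1\ne\dots\ne i_n)
\text{ of different lengths are different.}\tag{2.3}
\end{equation}
We have two cases in mind: the free product $G=*_{i\in I}\Z_2$ with its generators
$g_i$, and $G=\Z$ with every $g_i$ equal to the generator $u$.

\begin{stat}{Definition 2.1.}
Let $\widetilde\A=\A*\C[p]*\C[G]$, where $p=p^*=p^2$, and put $q=1-p$. Let
$\widetilde K$ be spanned by $\Omega$ and the finite words in which $\A$-letters alternate
with symbols from $G\setminus\{1\}$, an $\A$-letter in the last position being a root
letter. Let $\A$ act on $\widetilde K$ in the standard way, $G$ by left multiplication,
and $p$ as the projection onto the words beginning with an $\A$-letter. The vector
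state of $\widetilde\A$ at $\Omega$ is denoted by $\widetilde\phi$.
\end{stat}

Here a group element multiplies the initial group symbol, which is taken to be $1$ if
absent, and a resulting $1$ is erased. On $\C[G]$ the state $\widetilde\phi$ is the
canonical trace $\tau$.

Let $\gamma_i\in\bigotimes_{k\in I}\widetilde\A_k$ be the simple tensor with $1$ at site
$i$ and $g_i$ at every other site. Identify $\widetilde\A_i$ with the $i$-th factor. Then
$U_i=p_i\gamma_i+q_i$ is unitary, and we define a homomorphism
$j:*_i\A_i\to\bigotimes_k\widetilde\A_k$ by
\begin{equation}
j(a)=U_i\,a\,U_i^*=(p_iap_i+q_iaq_i)+p_iaq_i\,\gamma_i+q_iap_i\,\gamma_i^{-1},
\qquad a\in\A_i.\tag{2.4}
\end{equation}
For infinite $I$ we allow constant tails, as in [Len1]. Precisely, the tensor product
is the inductive limit of $(\bigotimes_{k\in I_0}\widetilde\A_k)\ot\C[G]$ over finite
$I_0\subset I$, under the maps $x\ot g\mapsto x\ot g\ot\dots\ot g$. The states
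$(\bigotimes_{k\in I_0}\widetilde\phi_k)\ot\tau$ are compatible with these maps and define
the product state.

\medskip\noindent{\it The second construction.}
Let $Q=\C^2$ with orthonormal basis $e_\sL,e_\sR$. Put
$$
M=\End(Q),\qquad D=\C\oplus M\oplus M=\End(Q_0)\oplus\End(Q_1)\oplus\End(Q_2),
$$
where $Q_0=\C$ and $Q_1=Q_2=Q$. For $x=(x_0,x_1,x_2)\in D$ let $\chi(x)=x_0$. Let
$z_0,z_1,z_2$ be the units of the three summands and
$P=z_0\ot z_0+z_0\ot z_1+z_1\ot z_0$.

\begin{stat}{Definition 2.2.}
A two-sided system for $\A$ in an algebra $\X$ consists of homomorphisms
$\lambda:D\to D\ot\X$, $\rho:D\to\X\ot D$ and a not necessarily unital homomorphism
$\pi:\A\to D\ot\X\ot D$ such that
\begin{equation}
\pi(1)=(\lambda\ot\id)(P)=(\id\ot\rho)(P).\tag{2.5}
\end{equation}
A one-sided system consists of homomorphisms $\mu:M\to M\ot\X$ and $\sigma:\A\to M\ot\X$.
Let $F_1(\A)$ and $F_2(\A)$ be the algebras carrying the universal two-sided and
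one-sided system, respectively, and let $F(\A)=F_1(\A)\ot F_2(\A)$.
\end{stat}

Explicitly, the generators are the coefficients of the values of these maps with
respect to matrix units, and the relations are the stated conditions. Systems in $\X$
correspond bijectively to homomorphisms $F_1(\A)\to\X$, respectively $F_2(\A)\to\X$.
Composing $\pi$ and $\sigma$ with homomorphisms makes $F_1$, $F_2$ and $F$ functors. They
do not depend on states.

The {\it product} of a system for $\A$ in $\X$ and a system for $\B$ in $\mathcal Y$ is the
system for $\A*\B$ in $\X\ot\mathcal Y$ given, for $a\in\A$ and $b\in\B$, by
\begin{equation}
\begin{aligned}
\lambda&=(\lambda_\A\ot\id)\lambda_\B, & \pi(b)&=(\lambda_\A\ot\id\ot\id)\pi_\B(b),\\
\rho&=(\id\ot\rho_\B)\rho_\A, & \pi(a)&=(\id\ot\id\ot\rho_\B)\pi_\A(a)
\end{aligned}\tag{2.6}
\end{equation}
in the two-sided case, and in the one-sided case by
\begin{equation}
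\mu=(\mu_\A\ot\id)\mu_\B,\qquad \sigma(a)=\sigma_\A(a)\ot1,\qquad
\sigma(b)=(\mu_\A\ot\id)\sigma_\B(b).\tag{2.7}
\end{equation}
By (2.5) for the factors, both formulas for $\pi$ send the unit to
$(\lambda_\A\ot\rho_\B)(P)$, so $\pi$ is well defined on $\A*\B$. The formula for $\pi(b)$
at $b=1$ also equals $(\lambda\ot\id)(P)$, and the one for $\pi(a)$ at $a=1$ equals
$(\id\ot\rho)(P)$. Hence the product satisfies (2.5).

The products of the universal systems define homomorphisms
$F_k(\A*\B)\to F_k(\A)\ot F_k(\B)$, $k=1,2$. Their tensor product, with the factors
regrouped, is $\delta_{\A,\B}$. The {\it trivial} systems for $\C$ in $\C$, in which
$\lambda,\rho,\mu$ are identity maps and $\pi(1)=P$, define $\epsilon$. Finally, using the
universal systems, put $\kappa(y)=(\chi\ot\id)\lambda(0,0,y)\in F_1(\A)$ for $y\in M$, and
\begin{equation}
J_\A(a)=(\chi\ot\id\ot\chi)\pi(a)\ot1+(\kappa\ot\id)\sigma(a).\tag{2.8}
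\end{equation}

\begin{stat}{Proposition 2.3.}
The maps $\delta$ and $J$ are natural, (2.1) and (2.2) hold, and $J_\A$ is an injective
unital homomorphism.
\end{stat}
\begin{pf}
Naturality is clear from the formulas. For three two-sided systems, both bracketings
of the product give
$\lambda=(\lambda_1\ot\id\ot\id)(\lambda_2\ot\id)\lambda_3$ and the analogous $\rho$. For
$a\in\A_k$, both give $\pi(a)$ by applying $\lambda_{k-1},\dots,\lambda_1$ in turn to the
left $D$-leg of $\pi_k(a)$ and $\rho_{k+1},\dots,\rho_3$ to its right $D$-leg. The same
holds for one-sided systems, with $\mu$ in place of $\lambda$ and no right leg. This proves
(2.1). Multiplication by a trivial system changes nothing, which is (2.2).

Both summands in (2.8) are homomorphisms, not necessarily unital. By (2.5) they send
$1$ to $(\chi\ot\id)\lambda(z_0+z_1)\ot1$ and $(\chi\ot\id)\lambda(z_2)\ot1$. These are
complementary projections, so $J_\A$ is a unital homomorphism. The systems in $\A$ given by
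$\lambda(x)=x\ot1$, $\rho(x)=1\ot x$, $\pi(a)=\sum_{d+d'\le1}z_d\ot a\ot z_{d'}$,
$\mu(y)=y\ot1$, $\sigma(a)=1\ot a$ define a map $F(\A)\to\A\ot\A$ sending $J_\A(a)$ to
$a\ot1$. Thus $J_\A$ is injective.
\end{pf}

It remains to define a state on $F(\A)$. Fix a realization of $(\A,\phi,\psi)$ and two
symbols $\sL,\sR$. We use the following spaces.
\begin{itemize}
\item $W$ is spanned by the words in $\sL$, $\sR$ and ordinary $\A$-letters which are
infinite to the right and contain finitely many $\A$-letters.
\item $K_\sL\subset W$ is spanned by the words not beginning with $\sL$. It contains
$\omega_\sL=\sR\sL\sR\sL\cdots$. Likewise $K_\sR$ is spanned by the words not beginning with
$\sR$, and contains $\omega_\sR=\sL\sR\sL\sR\cdots$.
\item $Y$ is spanned by the finite words in $\sL$, $\sR$ and $\A$-letters which end with a
root letter, and $K_0=\C\Omega\oplus Y$.
\end{itemize}
On both $W$ and $Y$ we have two representations $\ell,r$ of $M$. If $s$ does not begin with
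$\sL$, then $\ell(y)$ acts on the pair $(\sL s,s)$ as $y$ acts on $(e_\sL,e_\sR)$. If $s$ does
not begin with $\sR$, then $r(y)$ acts on $(s,\sR s)$ as $y$ acts on $(e_\sL,e_\sR)$. These
pairs give identifications
\begin{equation}
W=Q\ot K_\sL\ \text{ with }\ \ell(y)=y\ot1,\qquad
W=K_\sR\ot Q\ \text{ with }\ r(y)=1\ot y.\tag{2.9}
\end{equation}
Let $K=K_0\ot K_\sL\ot K_\sR$. We grade $K$ by the number $n$ of root letters, so that
$n=0$ over $\C\Omega$ and $n=1$ over $Y$. Put $d^+=\min(d+1,2)$. In the next definition,
operators act as the identity on the factors not mentioned.

\begin{stat}{Definition 2.4.}
Define a two-sided system in $\End(K)$ as follows. On $Q_d\ot K$,
$$
\lambda(x)=\begin{cases}
x_0 & \text{if } n=0,\ d=0,\\
r(x_d)\text{ on } Q_d\ot K_\sL=W & \text{if } n=0,\ d\ge1,\\
r(x_{d^+})\text{ on } Y & \text{if } n=1.
\end{cases}
$$
On $K\ot Q_d$, the operator $\rho(x)$ is given by the same formula with $\ell$ and
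$K_\sR\ot Q_d$ in place of $r$ and $Q_d\ot K_\sL$. On $Q_d\ot K\ot Q_{d'}$, the operator
$\pi(a)$ is zero if $d+n+d'\ge2$. Otherwise it is the standard action of $a$ on
$$
\begin{cases}
K_0 & \text{if } d=d'=0,\\
Q_1\ot K_\sL=W & \text{if } (d,n,d')=(1,0,0),\\
K_\sR\ot Q_1=W & \text{if } (d,n,d')=(0,0,1).
\end{cases}
$$
Define a one-sided system in $\End(K_\sL)$ by letting $\mu$ be $r$ and $\sigma$ the standard
action, both on $Q\ot K_\sL=W$. These systems represent $F(\A)$ on $K\ot K_\sL$. The vector
state at the vacuum $(\Omega\ot\omega_\sL\ot\omega_\sR)\ot\omega_\sL$ is denoted by
$\Phi_{\phi,\psi}$.
\end{stat}

The maps $\lambda,\rho,\pi$ are direct sums of representations, with a zero summand in the
case of $\pi$. All three members of (2.5) are the projection onto $d+n+d'\le1$.

\head{Remark.}
One should picture algebras placed along a line. Each of them keeps its own letters of
a word, and records a run of letters from its left or right by a single $\sL$ or $\sR$. The
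indices $d,d'$ count the root letters to the left and to the right, up to $2$. An algebra
uses $K_0$, $K_\sL$ or $K_\sR$ according to where the root letter lies. The factor $F_2$ is
needed only to make $J$ unital.

\sect{3. Intertwining Lemmas}

We begin with the first construction.

\begin{stat}{Lemma 3.0.}
For finite $I$ there is an isometry $V:H\to\bigotimes_k\widetilde K_k$ with
$V\Omega=\bigotimes_k\Omega$ and $Vx=j(x)V$ for all $x\in *_i\A_i$.
\end{stat}
\begin{pf}
For a word $w\in H$, form $w^{(k)}\in\widetilde K_k$ by replacing each $\A_i$-letter, $i\ne k$,
by $g_i$ and multiplying adjacent group elements. By (2.3) these products differ from $1$
and determine the lengths of the runs they replace. So the pattern of $w^{(k)}$ determines
the positions of the $\A_k$-letters in $w$. Put $Vw=\bigotimes_kw^{(k)}$. Different patterns
have orthogonal images, and on a fixed pattern $V$ only permutes tensor factors. Hence $V$ is
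a well defined isometry.

Fix $i$ and a word $s$, possibly empty, which does not begin with an $\A_i$-letter. Let $h$ be
an $\A_i$-letter, ordinary if $s\ne\Omega$ and root if $s=\Omega$. Then $(hs)^{(i)}=hs^{(i)}$ and
$(hs)^{(k)}=g_is^{(k)}$ for $k\ne i$. With $S=\bigotimes_{k\ne i}s^{(k)}$ this gives
$$
Vs=U_i(s^{(i)}\ot S),\qquad V(hs)=U_i(hs^{(i)}\ot S).
$$
The word $s^{(i)}$ is empty if $s$ is, and otherwise begins with a group symbol. Thus $U_i^*V$
intertwines the standard action of $\A_i$ on $H$ with its action at site $i$. This means
$Va=U_iaU_i^*V$ for $a\in\A_i$.
\end{pf}

The remaining lemmas concern the second construction. We say that a linear map intertwines
two systems if it intertwines their coefficients. It then intertwines the corresponding
representations of the universal algebra.

\begin{stat}{Lemma 3.1.}
The state $\Phi_{\phi,\psi}$ does not depend on the realization, and
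$\Phi_{\phi,\psi}\circ F(f)=\Phi_{\phi\circ f,\psi\circ f}$ for every homomorphism $f:\B\to\A$.
For fixed $x\in F(\A)$, the number $\Phi_{\phi,\psi}(x)$ is a polynomial in finitely many values
of $\phi$ and $\psi$.
\end{stat}
\begin{pf}
The GNS realization embeds isometrically and equivariantly in any other. Applying this embedding
letter by letter gives vacuum-preserving isometries which intertwine the systems of Definition 2.4.
This proves the first claim. The second follows, since a realization of $(\A,\phi,\psi)$ composed
with $f$ is a realization of $(\B,\phi\circ f,\psi\circ f)$.

For the last claim put $a^\circ=a\eta-\psi(a)\eta$. The standard action is given by
\begin{align*}
a\cdot s&=\psi(a)s+a^\circ s,\\
a\cdot b^\circ s&=(ab)^\circ s-\psi(b)\,a^\circ s+(\psi(ab)-\psi(a)\psi(b))\,s,
\end{align*}
and by the same formulas with $\phi$ and root letters when $s=\Omega$. The other operations in
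Definition 2.4 only select patterns, or insert and delete symbols. So $x$ maps the vacuum to a
finite combination of tensor products of words, with polynomial coefficients. All patterns other
than that of the vacuum are orthogonal to it.
\end{pf}

Now consider two spaces $\A,\B$. In a word of $W(\A*\B)$ or $Y(\A*\B)$, call $\sL$ and the
$\A$-letters {\it left letters}, and call $\sR$ and the $\B$-letters {\it right letters}. Let $w'$
arise from $w$ by replacing each maximal run of right letters by one $\sR$. Let $w''$ arise by
replacing each maximal run of left letters by one $\sL$. Write $[v]$ for $v$ with its initial $\sL$
deleted, if there is one. For instance, if $a_k$ are $\A$-letters and $b_k$ are $\B$-letters, then
$$
w=a_1\sL\, b_1\sR\, b_2a_2\quad\text{gives}\quad
w'=a_1\sL\sR\, a_2,\quad w''=\sL\, b_1\sR\, b_2\sL .
$$
Decompose $Y(\A*\B)=Y^\A\oplus Y^\B$ according to the algebra of the root letter, and define
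\begin{align*}
C&:W(\A*\B)\to W(\A)\ot K_\sL(\B), & Cw&=w'\ot[w''],\\
T&:Y^\A\ot K_\sL(\B)\to Y(\A)\ot K_\sL(\B), & T(w\ot t)&=w'\ot[w''t].
\end{align*}
In the second line $w''$ ends with $\sL$ and $t$ does not begin with $\sL$, so the concatenation
$w''t$ is a word. We extend $T$ by $T(\Omega\ot t)=\Omega\ot t$.

By (2.9), an operator $X$ on $W(\B)$ belongs to $M\ot\End(K_\sL(\B))$. Therefore
$\widehat X=(r\ot\id)(X)$ acts on $W(\A)\ot K_\sL(\B)$ and on $Y(\A)\ot K_\sL(\B)$.

\begin{stat}{Lemma 3.2.}
The maps $C$ and $T$ are isometries. For $a\in\A$, $b\in\B$, $y\in M$, they intertwine the operators
$$
a,\quad \ell(y),\quad b,\quad r(y),
$$
acting on $w$ in $W(\A*\B)$ or $Y^\A$, with
$$
a\ot1,\quad \ell(y)\ot1,\quad \widehat b,\quad \widehat{r(y)},
$$
respectively. For $a$, this also holds on $(\C\Omega\oplus Y^\A)\ot K_\sL(\B)$.
\end{stat}
\begin{pf}
Both maps only rearrange letters, so for isometry it suffices to recover the patterns. The word $w'$
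displays the left runs of $w$ and the places of its right runs. The word $[w'']$ displays the right
runs in order, separated by $\sL$. This recovers $w$ in the case of $C$. In the case of $T$, the word
$w'$ tells whether an initial $\sL$ was deleted, and it gives the number $k$ of left runs of $w$. Then
$w''$ is the initial part of $w''t$ ending with the $k$-th $\sL$. This recovers both $w$ and $t$.

We prove the intertwining relations for $T$. For $C$, omit $t$. Write $w=vs$, where $v$ is the maximal,
possibly empty, initial run of left letters. If $s$ is nonempty, then
$$
T(vs\ot t)=vs'\ot s''t,
$$
where $s$ begins with a right letter and $s'$ with $\sR$. The operators $a$ and $\ell(y)$ change only $v$,
and they change it in the same way in $vs$ and in $vs'$. If $s$ is empty, which includes $w=\Omega$, then
$T(v\ot t)=v\ot t$. This proves the first two relations and the last assertion.

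Let $Y_\sR\subset Y(\A)$ be spanned by the words not beginning with $\sR$ (for $C$, take the corresponding
subspace of $W(\A)$). Then $Y(\A)=Y_\sR\ot Q$ with $r(y)=1\ot y$, so that
$$
Y(\A)\ot K_\sL(\B)=Y_\sR\ot Q\ot K_\sL(\B)=Y_\sR\ot W(\B),\qquad \widehat X=1\ot X .
$$
Now write $w=vs$, where $v$ is the maximal, possibly empty, initial run of right letters. Then $s$ is nonempty
and begins with a left letter. If $v$ is empty, then $T(w\ot t)=s'\ot e_\sL\ot[s''t]$. If not, then
$T(w\ot t)=s'\ot e_\sR\ot vs''t$. In both cases
$$
T(vs\ot t)=s'\ot vs''t\in Y_\sR\ot W(\B),
$$
where $s''$ begins with $\sL$. The operators $b$ and $r(y)$ change only $v$, and in the same way in $vs$ and in
$vs''t$. This proves the other two relations.
\end{pf}

Since $C$ intertwines $\ell$, we have $C=\id_Q\ot V_\sL$ with an isometry
$$
V_\sL:K_\sL(\A*\B)\to K_\sL(\A)\ot K_\sL(\B),\qquad V_\sL\omega_\sL=\omega_\sL\ot\omega_\sL .
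$$
By the {\it mirror image} of a statement we mean the result of interchanging $\A$ with $\B$, $\sL$ with $\sR$,
$\ell$ with $r$ and $\lambda$ with $\rho$, and reversing the order of tensor factors. The order of letters
within words is kept. The mirror image of Lemma 3.2 gives isometries
\begin{align*}
\overline C=V_\sR\ot\id_Q&:W(\A*\B)\to K_\sR(\A)\ot W(\B),\\
\overline T&:K_\sR(\A)\ot(\C\Omega\oplus Y^\B)\to K_\sR(\A)\ot K_0(\B),
\end{align*}
where $V_\sR:K_\sR(\A*\B)\to K_\sR(\A)\ot K_\sR(\B)$. In particular, $\overline C$ and $\overline T$ intertwine
$b$ with $1\ot b$. On nonempty words they intertwine $r(y)$ with $1\ot r(y)$.

\begin{stat}{Lemma 3.3.}
There is a vacuum-preserving isometry $V:K(\A*\B)\to K(\A)\ot K(\B)$ which intertwines the two-sided system of
$\A*\B$ with the product of those of $\A$ and $\B$. The isometry $V_\sL$ does the same for the one-sided systems.
\end{stat}
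\begin{pf}
The one-sided assertion is Lemma 3.2 for $C$, compared with (2.7). To define $V$, first apply
$\id\ot V_\sL\ot V_\sR$, arriving in
$$
K_0(\A*\B)\ot K_\sL(\A)\ot K_\sL(\B)\ot K_\sR(\A)\ot K_\sR(\B).
$$
Let $w$ be the word in the first factor. If $w=\Omega$, put $\Omega$ in both $K_0(\A)$ and $K_0(\B)$. If
$w\in Y^\A$, apply $T$ to $w$ and the factor $K_\sL(\B)$, and put $\Omega$ in $K_0(\B)$. If $w\in Y^\B$, apply
$\overline T$ to the factor $K_\sR(\A)$ and $w$, and put $\Omega$ in $K_0(\A)$. The three ranges have degrees
$(n_\A,n_\B)=(0,0),(1,0),(0,1)$, so $V$ is an isometry. It preserves the vacuum and the total degree.

The definitions of $V$, of the systems and of their product are invariant under taking mirror images. It is
therefore enough to treat $\lambda(x)$ and $\pi(b)$ for $b\in\B$. In the product system both are obtained by
applying $\lambda_\A$ to the left $D$-leg of an operator $(X_0,X_1,X_2)$ of the system of $\B$. By Definition 2.4,
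the result over $Q_d$ is
\begin{equation}
\begin{cases}
X_0 & \text{if } n_\A=0,\ d=0,\\
(r\ot\id)(X_d),\ \text{with $r$ on } Q_d\ot K_\sL(\A) & \text{if } n_\A=0,\ d\ge1,\\
(r\ot\id)(X_{d^+}),\ \text{with $r$ on } Y(\A) & \text{if } n_\A=1 .
\end{cases}\tag{3.1}
\end{equation}
In particular, $\pi(b)$ vanishes in the product system when $d+n_\A+n_\B+d'\ge2$, as it does in the system of
$\A*\B$. All other cases are listed below. The third column comes from Definition 2.4 and the fourth from (3.1).
\begin{center}\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|l|l|l|c}
 & case & system of $\A*\B$ & product system & map\\ \hline
$\lambda(x)$ & $w=\Omega$, $d=0$ & $x_0$ & $x_0$ & \\
 & $w=\Omega$, $d\ge1$ & $r(x_d)$ on $Q_d\ot K_\sL$ & $\widehat{r(x_d)}$ & $C$\\
 & $w\in Y^\A$ & $r(x_{d^+})$ on $w$ & $\widehat{r(x_{d^+})}$ & $T$\\
 & $w\in Y^\B$ & $r(x_{d^+})$ on $w$ & $r(x_{d^+})$ on $Y(\B)$ & $\overline T$\\ \hline
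$\pi(b)$ & $w=\Omega$, $(d,d')=(1,0)$ & $b$ on $Q_1\ot K_\sL$ & $\widehat b$ & $C$\\
 & $w=\Omega$, $(d,d')=(0,1)$ & $b$ on $K_\sR\ot Q_1$ & $b$ on $K_\sR(\B)\ot Q_1$ & $\overline C$\\
 & $w\in Y^\A$, $d=d'=0$ & $b$ on $w$ & $\widehat b$ & $T$\\
 & $w\in\C\Omega\oplus Y^\B$, $d=d'=0$ & $b$ on $w$ & $b$ on $K_0(\B)$ & $\overline T$
\end{tabular}
\end{center}
The first row is trivial. In every other row, the two operators act on the domain and the target of the map in
the last column, and as the identity on the remaining factors. That map intertwines them by Lemma 3.2 or its
mirror image. Hence so does $V$.
\end{pf}

\sect{4. Main Theorems}

The first theorem removes from [Len1, Theorem 4.5] the bound on the length of words and the restriction on the
algebras.

\begin{stat}{Theorem 4.0.}
Let $(\A_i,\phi_i,\psi_i)$, $i\in I$, be any family of two-state spaces, with conditionally free product
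$(*_i\A_i,\phi,\psi)$. The unital homomorphism (2.4) satisfies
$$
\Big(\bigotimes_{i\in I}\widetilde\phi_i\Big)\circ j=\phi .
$$
For $G=*_{i\in I}\Z_2$ and $a\in\A_i$, the element $j(a)$ is a sum of two simple tensors.
\end{stat}
\begin{pf}
For finite $I$, Lemma 3.0 gives $\langle V\Omega,j(x)V\Omega\rangle=\langle\Omega,x\Omega\rangle=\phi(x)$. For
infinite $I$, an element $x$ involves a finite set $I_0$ of indices, and $j(x)$ lies in
$(\bigotimes_{k\in I_0}\widetilde\A_k)\ot\C[G]$. The last factor, with $\tau$, is a subalgebra of the extension of
$\C$. So the finite case applies to $(\A_k)_{k\in I_0}$ together with one copy of $\C$. Finally, if $g_i^2=1$, then
$\gamma_i=\gamma_i^{-1}$ and the last two terms of (2.4) combine.
\end{pf}

\head{Remark.}
One simple tensor does not suffice, whatever extensions are used. Let $\A_1=\A_2=\C[\Z_2]$, with generators $a,b$.
Suppose $j(a)=x\ot y$ and $j(b)=x'\ot y'$, where the elements and the state at site $i$ depend only on $\phi_i$. Then
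$(\phi_1*\phi_2)(abab)$ has the form $f(\phi_1)g(\phi_2)$. With the trace $\tau$ and the trivial character $e$, this
moment is $1$ at $(\tau,e)$ and at $(e,\tau)$, but $0$ at $(\tau,\tau)$. This is impossible.

\begin{stat}{Theorem 4.1.}
The functor $(\A,\phi,\psi)\mapsto(F(\A),\Phi_{\phi,\psi})$, with $\delta$, $\epsilon$ and $J$, is a reduction of
conditionally free independence to tensor independence. Its restriction to $\psi=\phi$ is a reduction of freeness.
The algebras $F(\A)$ and the maps $\delta,\epsilon,J$ do not depend on the states, and $J$ is unital and injective.
\end{stat}
\begin{pf}
By Proposition 2.3 it remains to check that states are preserved. For $F(f)$ this is Lemma 3.1. The product systems
of Lemma 3.3 give the representation of $F(\A*\B)$ obtained by composing $\delta_{\A,\B}$ with the tensor product of
the representations of $F(\A)$ and $F(\B)$. The isometry $V\ot V_\sL$ preserves the vacuum, so
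\begin{equation}
(\Phi_{\phi_1,\psi_1}\ot\Phi_{\phi_2,\psi_2})\circ\delta_{\A,\B}=\Phi_{\phi,\psi},\tag{4.1}
\end{equation}
where $(\phi,\psi)$ is the conditionally free product. Here Lemma 3.1 allows us to compute $\Phi_{\phi,\psi}$ in our
realization of $\A*\B$.

For $\A=\C$ take $E=N=0$. Then $K$ and $K_\sL$ are one dimensional, $W$ is spanned by $\omega_\sL,\omega_\sR$, and
$\ell=r$ on $W$. So the systems of Definition 2.4 are trivial and the state on $F(\C)$ is $\epsilon$.

Finally, over $Q_0$ the operator $\lambda(x)$ involves only $x_0$ and $x_1$. Hence $\kappa$ is represented by zero, and
$J_\A(a)$ is represented by the standard action of $a$ on $K_0$. Its vacuum expectation is $\phi(a)$.
\end{pf}

The reductions in [Fr1] of the Boolean and monotone products are stated for non-unital algebras. Adjoining units turns
the non-unital free product into the unital one, so Theorem 4.1 also covers non-unital *-algebras with functionals
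whose unital extensions are states.

Our $\delta$ distinguishes left from right, although freeness does not. The next theorem shows that this is forced,
even if $F(\A)$ is allowed to depend on the state.

\begin{stat}{Theorem 4.2.}
There is no symmetric reduction of freeness to tensor independence, and hence none of conditional freeness.
\end{stat}
\begin{pf}
Suppose that $(F,\delta,\epsilon,J)$ is one. Let $\mathcal Z=\C[\Z]$, with generator $x$ and the canonical trace. Then
$\mathcal Z^{*n}$ is the algebra of the free group on $x_1,\dots,x_n$, with its canonical trace. We write $\iota$ for the
morphisms out of $\C$. Since the tensor products are algebraic, there are finite dimensional subspaces
$S_0\subset F(\C)$, with $1\in S_0$, and $S_1\subset F(\mathcal Z)$ such that
$$
\delta_{\mathcal Z,\C}(Jx)\in F(\mathcal Z)\ot S_0,\qquad \delta_{\C,\mathcal Z}(Jx)\in F(\C)\ot S_1 .
$$
Put $S_2=F(\iota)(S_0)\subset F(\mathcal Z)$ and $S={\rm span}(S_2S_1S_2)$. The space $S$ is finite dimensional and does
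not depend on $n$.

Let $n\ge2$ and $\B=\mathcal Z^{*(n-1)}$. Any group element $g\ne1$ in $\B$ has infinite order, so $x\mapsto g$ defines a
state-preserving homomorphism $f:\mathcal Z\to\B$. Naturality of $J$ and $\delta$ gives
$$
\delta_{\B,\mathcal Z}(Jg)=(F(f)\ot F(\iota))\,\delta_{\mathcal Z,\C}(Jx)\in F(\B)\ot S_2 .
$$
The last inclusion also holds for $g=1$. In the same way $\delta_{\B,\mathcal Z}(Jx_n)\in F(\B)\ot S_1$. For a permutation
$\alpha$ of $\{1,\dots,n\}$, the element $w_\alpha=x_{\alpha(1)}\cdots x_{\alpha(n)}$ has the form $gx_nh$ with group elements
$g,h\in\B$. Consequently
\begin{equation}
\delta_n(Jw_\alpha)\in F(\mathcal Z)^{\ot(n-1)}\ot S\qquad\text{for every }\alpha.\tag{4.2}
\end{equation}

By symmetry, (2.1) and naturality, $\delta_n\circ J$ intertwines a transposition of adjacent free factors with the
corresponding transposition of tensor factors. So it intertwines all permutations. The set of the $w_\alpha$ is
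invariant under permutations, and therefore (4.2) holds with $S$ in any one of the $n$ positions. Intersecting these
subspaces, we get $\delta_n(Jw_\alpha)\in S^{\ot n}$.

The $w_\alpha$ are orthonormal for the trace, and $\delta_n\circ J$ preserves the state. Their images are thus linearly
independent, and $n!\le(\dim S)^n$ for all $n\ge2$. This is false for large $n$.
\end{pf}

\sect{5. The Associated *-Bialgebras}

A {\it dual semigroup} (see [Voi2, Fr2]) is an algebra $\A$ with homomorphisms $\Lambda:\A\to\A*\A$ and $e:\A\to\C$ such that
$$
(\Lambda*\id)\Lambda=(\id*\Lambda)\Lambda,\qquad (e*\id)\Lambda=\id=(\id*e)\Lambda .
$$
The convolution $(\phi_1,\psi_1)\star(\phi_2,\psi_2)$ is obtained by composing both states of the conditionally free product
with $\Lambda$. Its unit is $(e,e)$. On a *-bialgebra we write $\Gamma_1\star\Gamma_2=(\Gamma_1\ot\Gamma_2)\circ\Delta$.

We begin with the additive case treated in [Len1]. Here $\A$ is the free algebra on a set $\mathcal G=\mathcal G^*$, and
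$\Lambda(a)$ is the sum of the two copies of $a\in\mathcal G$. Let $\mathcal H$ be generated by a unitary $u$ and elements $a_k$,
$a\in\mathcal G$, $k\in\{-1,0,1\}$, subject only to $(a_k)^*=(a^*)_{-k}$. Take $G=\Z$ in Definition 2.1. Define homomorphisms
$i:\A\to\mathcal H$ and $\theta:\mathcal H\to\widetilde\A$ by
$$
i(a)=a_{-1}+a_0+a_1,
$$
$$
\theta(u)=u,\quad\theta(a_1)=paq,\quad\theta(a_0)=pap+qaq,\quad\theta(a_{-1})=qap .
$$
The following result removes the limit from [Len1, Corollary 5.6].

\begin{stat}{Theorem 5.0.}
The algebra $\mathcal H$ is a cocommutative Hopf *-algebra with
$$
\Delta(u)=u\ot u,\qquad \Delta(a_k)=a_k\ot u^k+u^k\ot a_k .
$$
If $(\phi,\psi)=(\phi_1,\psi_1)\star\dots\star(\phi_n,\psi_n)$, then the states $\Gamma_k=\widetilde\phi_k\circ\theta$ on
$\mathcal H$ satisfy $(\Gamma_1\star\dots\star\Gamma_n)\circ i=\phi$.
\end{stat}
\begin{pf}
The formulas for $\Delta$ respect the relations. The counit is $u\mapsto1$, $a_k\mapsto0$, and the antipode is
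$u\mapsto u^{-1}$, $a_k\mapsto-u^{-k}a_ku^{-k}$. The Hopf algebra axioms and cocommutativity are immediate on the generators.
The iterated coproduct $\Delta_n:\mathcal H\to\mathcal H^{\ot n}$ sends $a_k$ to the sum of the $n$ tensors with $a_k$ at one
site and $u^k$ at all the others. By (2.4), $\theta^{\ot n}\Delta_ni(a)$ is therefore the image under $j$ of the sum of the
$n$ copies of $a$. Hence $\theta^{\ot n}\circ\Delta_n\circ i=j\circ\Lambda_n$, where $\Lambda_n:\A\to\A^{*n}$ is the iterate of
$\Lambda$. Now apply Theorem 4.0.
\end{pf}

In Theorem 5.0, as in [Len1] and [Len2], the convolution is recovered by restriction to a subalgebra. The reduction gives
an identity on the whole bialgebra. It also applies to every dual semigroup, for instance to multiplicative convolution.

\begin{stat}{Theorem 5.1.}
For every dual semigroup $(\A,\Lambda,e)$, the algebra $F(\A)$ is a *-bialgebra with coproduct
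$\Delta=\delta_{\A,\A}\circ F(\Lambda)$ and counit $\epsilon\circ F(e)$. The map $(\phi,\psi)\mapsto\Phi_{\phi,\psi}$ is
injective and continuous for pointwise convergence, it sends $(e,e)$ to the counit, and
$$
\Phi_{(\phi_1,\psi_1)\star(\phi_2,\psi_2)}=\Phi_{\phi_1,\psi_1}\star\Phi_{\phi_2,\psi_2},
\qquad \Phi_{\phi,\psi}\circ J_\A=\phi .
$$
\end{stat}
\begin{pf}
By naturality and (2.1), we have $(\Delta\ot\id)\Delta=\delta_3\circ F((\Lambda*\id)\Lambda)$ and
$(\id\ot\Delta)\Delta=\delta_3\circ F((\id*\Lambda)\Lambda)$. These are equal. The counit property follows in the same way
from (2.2). Composing (4.1) with $F(\Lambda)$ and using Lemma 3.1 gives the convolution formula. The same lemma gives
continuity and $\Phi_{e,e}=\epsilon\circ F(e)$. The state $\phi$ is recovered through $J_\A$ by Theorem 4.1. If
$\sigma(a)_{\sR\sR}$ is the diagonal coefficient of $\sigma(a)$ at $e_\sR$, then
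$\Phi_{\phi,\psi}(1\ot\sigma(a)_{\sR\sR})=\langle\omega_\sL,a\,\omega_\sL\rangle=\psi(a)$. This proves injectivity.
\end{pf}

\begin{stat}{Corollary 5.2.}
Let $(\phi_t)_{t\ge0}$ be a pointwise continuous free convolution semigroup of states on a dual semigroup $\A$, with
$\phi_0=e$. Then $\Phi_t=\Phi_{\phi_t,\phi_t}$ is a pointwise continuous convolution semigroup of states on $F(\A)$ which
starts at the counit, and
$$
\phi_{t_1}*\dots*\phi_{t_n}=(\Phi_{t_1}\ot\dots\ot\Phi_{t_n})\circ\delta_n\circ J_{\A^{*n}} .
$$
\end{stat}
\begin{pf}
Combine Theorems 5.1 and 4.1.
\end{pf}

Such semigroups on a *-bialgebra are exactly the marginal laws of its L\'evy processes [Sch]. So the joint law of consecutive
increments of any free L\'evy process on a dual semigroup is obtained from that of a L\'evy process with tensor independent
increments. We do not know whether a reduction can be chosen so that it sends dual groups to Hopf *-algebras.

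\sect{References}
\begingroup\parindent=0pt\parskip=3pt

[Av] {\sc D.~Avitzour}, {\it Free products of $C^*$-algebras}, Trans. Amer. Math. Soc. {\bf 271} (1982).

[B-L-S] {\sc M.~Bo\.zejko, M.~Leinert, R.~Speicher}, {\it Convolution and limit theorems for conditionally free random
variables}, Pacific J. Math. {\bf 175} (1996), 357--388.

[C-G] {\sc B.~Collins, P.~Y.~Gaudreau Lamarre}, {\it $*$-Freeness in finite tensor products}, arXiv:1605.00288.

[Fr1] {\sc U.~Franz}, {\it What is stochastic independence?}, arXiv:math/0206017.

[Fr2] {\sc U.~Franz}, {\it Unification of boolean, monotone, anti-monotone, and tensor independence and L\'evy processes},
Math. Z. {\bf 243} (2003).

[Fr3] {\sc U.~Franz}, {\it The Theory of Quantum L\'evy Processes}, Habilitationsschrift, Greifswald, 2003,
arXiv:math/0407488.

[F-L-S] {\sc U.~Franz, R.~Lenczewski, M.~Sch\"urmann}, {\it The GNS construction for the hierarchy of freeness},
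preprint, 1998.

[Len1] {\sc R.~Lenczewski}, {\it Unification of independence in quantum probability}, arXiv:math/0103031.

[Len2] {\sc R.~Lenczewski}, {\it Reduction of free independence to tensor independence}, arXiv:math/0210358.

[M-S] {\sc S.~Manzel, M.~Sch\"urmann}, {\it Non-commutative stochastic independence and cumulants}, arXiv:1601.06779.

[Sch] {\sc M.~Sch\"urmann}, {\it White Noise on Bialgebras}, Springer-Verlag, Berlin, 1993.

[So] {\sc P.~M.~So{\l}tan}, {\it Quantum families of maps and quantum semigroups on finite quantum spaces},
J. Geom. Phys. {\bf 59} (2009).

[Voi1] {\sc D.~Voiculescu}, {\it Symmetries of some reduced free product $C^*$-algebras}, Lecture Notes in Math. 1132,
Springer, Berlin, 1985, 556--588.

[Voi2] {\sc D.~Voiculescu}, {\it Dual algebraic structures on operator algebras related to free products},
J. Operator Theory {\bf 17} (1987).

\endgroup
\end{document}
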